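\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{Optimal bounds for coloring directed hypergraphs with no ``bad'' cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Suppose that a finite state machine declares some cycles of $k$-uniform directed hypergraphs to be ``bad'', and that the hypergraphs without bad cycles turn out to have bounded chromatic number. If the machine has $n$ states, how many colors can they need?

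Brady proved a bound which is exponential in $n^2$. We show that $n!$ colors always suffice, and that this is best possible for every $n \ge 2$. For each fixed $k$, we show that the optimal bound has order $n^k$. In particular, it is quadratic for digraphs.
\end{abstract}

\maketitle

\section{Setup}

Notation: $k,n \ge 2$ are integers, $[k] = \{1, \dots, k\}$, and $\Delta_S = \{(s,s) \mid s \in S\}$. We treat a preorder $R$ as a set of pairs, and write $\le_R$, $<_R$, $\sim_R$ for its weak inequalities, strict inequalities and ties. The \emph{classes} of $R$ are those of $\sim_R$. Every preorder is contained in a total preorder with the same classes. If $W, W'$ are total preorders on one set, then $W * W'$ is the total preorder which compares by $W$ and breaks ties by $W'$. Thus $W \cap W' \subseteq W * W' \subseteq W$, and the ties of $W * W'$ are the common ties of $W$ and $W'$.

The first two definitions come from Brady \cite{brady}.

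\begin{defn} A $k$-uniform \emph{directed hypergraph} consists of a set of vertices and a set of edges, each edge being a $k$-tuple of distinct vertices. Its \emph{chromatic number} is the least number of colors in a vertex coloring with no monochromatic edge. An $(i,j)$-\emph{move} goes from the $i$th vertex of some edge to the $j$th vertex of that edge. A \emph{cycle} is a sequence of consecutive moves which ends where it began (vertices and edges may repeat).
\end{defn}

\begin{defn} A $k$-\emph{machine} $\cM = (S,f,\cB)$ has a finite set $S$ of states, a set $f(s,(i,j)) \subseteq S$ for all $s \in S$ and $i,j \in [k]$, and a set $\cB \subseteq S^2 \setminus \Delta_S$. On reading an $(i,j)$-move in state $s$, it may pass to any state in $f(s,(i,j))$. It is \emph{deterministic} if it never has more than one choice, and has none when $i = j$. A cycle is \emph{bad} if reading it can take $\cM$ from $s$ to $t$ for some $(s,t) \in \cB$, and a hypergraph without bad cycles is $\cM$-\emph{good}. We write $\chi(\cM)$ for the supremum of the chromatic numbers of the $\cM$-good $k$-uniform directed hypergraphs.
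\end{defn}

\begin{prob} Determine $F_k(n)$, the largest finite value of $\chi(\cM)$ for a $k$-machine $\cM$ with $n$ states.
\end{prob}

The main theorem of \cite{brady} characterizes the machines with $\chi(\cM) = \infty$, and bounds $F_k(n)$ by the number of ``order systems'' on an $n$-element set. That number is at least $2^{\lfloor n^2/4 \rfloor}$, as one sees by counting bipartite posets. For the special variant of ``cycling'' machines, where a nonempty cycle is bad if it returns some state to itself, \cite{brady} gives the bound $n!$. We know of no later improvement to either bound. (See \cite{type-graphs}, \cite{set-defined} for related coloring problems, about graphs defined by order or equality patterns of tuples.) We'll prove the following.

\begin{thm}\label{main} Let $k,n \ge 2$.
\begin{itemize}
\item[(a)] $F_k(n) \le n!$. If $k \ge n(n-1)$ then equality holds, and is attained by a deterministic machine.
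\item[(b)] $\lfloor n/(50k^2) \rfloor^k \le F_k(n) \le 3\, k!\, n^k$. In particular, $F_k(n) = \Theta(n^k)$ for every fixed $k$.
\item[(c)] $\log F_k(n) = \Theta(\min(k,n) \log n)$, with absolute implied constants.
\end{itemize}
\end{thm}

We don't determine the best constants in (b), or the least $k$ for which equality holds in (a).

\begin{ex}\label{digraphs} The two-state machine which tracks the parity of a cycle in a digraph shows that $F_2(2) \ge 2$. For a quadratic lower bound we borrow a pair of coprime counters from the theory of one-counter automata (\cite{deleage-pierre}, \cite{one-counter}). Let $p \ge 1$ and $q = p+1$. Take states $a_i$ for $i \in \ZZ/p$ and $b_j$ for $j \in \ZZ/q$, take $\cB = \{(a_0,b_0)\}$, and let the only nonempty values of $f$ be
\[
f(a_i,(1,2)) = \{a_{i+1}\}, \qquad f(a_0,(2,1)) = \{b_1\}, \qquad f(b_j,(2,1)) = \{b_{j+1}\}.
\]
A bad cycle consists of a multiple of $p$ forward moves followed by a positive multiple of $q$ backward moves. So a good digraph has no directed walk of length $pq$, and coloring each vertex by the length of the longest directed walk ending there uses at most $pq$ colors.

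Conversely, by Erd\H{o}s \cite{erdos} there is a graph with chromatic number $pq$ and girth greater than $2pq$. Color it properly with $[pq]$ and direct each edge toward its larger color. A bad cycle would have fewer than $pq$ moves of each kind, so it would lie in a tree and have equally many of each kind. That number would be a positive multiple of $pq$, a contradiction. Hence $F_2(2p+1) \ge p(p+1)$, which gives the lower bound in Theorem \ref{main}(b) for $k = 2$.
\end{ex}

\subsection{Reducing to a finite hypergraph}

Given $\cM$, let $D$ be the digraph on $S \times [k]$ with an arc $(s,i) \to (t,j)$ whenever $t \in f(s,(i,j))$. We will usually specify $f$ by listing the arcs of $D$. The set $S \times \{i\}$ is called \emph{fiber} $i$.

\begin{defn} For preorders $R_1, \dots, R_k$ on $S$, form $D(R_1, \dots, R_k)$ from $D$ by adding the arcs $(s,i) \to (t,i)$ for $(s,t) \in R_i$. The tuple $(R_1, \dots, R_k)$ is \emph{closed} if $(s,t) \in R_i$ whenever this digraph has a directed path from $(s,i)$ to $(t,i)$. We abbreviate $D(R, \dots, R)$ to $D(R)$, and call $R$ closed if $(R, \dots, R)$ is.
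\end{defn}

Equivalently, a tuple is closed if it is induced on the fibers by a preorder on $S \times [k]$ which contains $D$. If the $R_i$ are total, then this preorder can be taken to be total. Applying $*$ on $S \times [k]$, we see that \emph{if $W, W'$ are closed total preorders, then so is $W * W'$}. Call an arc $(s,i) \to (t,i)$ \emph{strict} if $s <_{R_i} t$. A tuple of total preorders is closed exactly when no directed cycle contains a strict arc.

\begin{defn} A \emph{type} is a pair $(P,W)$, where $P$ is a preorder on $S$ disjoint from $\cB$ and $W \supseteq P$ is a total preorder with the same classes. It is \emph{closed} if $P$ and $W$ are. The hypergraph $\cT$ has the types as vertices, and $((P_1,W_1), \dots, (P_k,W_k))$ is an edge if both $(P_1, \dots, P_k)$ and $(W_1, \dots, W_k)$ are closed. Here repeated entries are allowed. A set of types is \emph{independent} if no edge has all its entries in the set, and $\chi(\cT)$ is the least number of independent sets which cover all types.
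\end{defn}

Note that $\chi(\cT) = \infty$ if and only if there is a closed type. Types are Brady's order systems with no bad pairs, and the next proposition is a routine extension of his argument. The main change is that the Ramsey theorem is applied once for each type, as is usual in the theory of canonical functions \cite{bpt}. The Ramsey theorem in question (\cite{nesetril-rodl}, \cite{ptw}) concerns \emph{ordered posets}, that is, finite posets with a chosen linear extension. It says that for any ordered posets $A, Q$ and any $r$, there is an ordered poset $C$ such that every $r$-coloring of the induced copies of $A$ in $C$ is constant on the copies inside some induced copy of $Q$.

\begin{prop}\label{types} For every $k$-machine, $\chi(\cM) = \chi(\cT)$.
\end{prop}
\begin{proof} Let $\cH$ be $\cM$-good, with vertex set $V$. Let $\hat P$ be the preorder on $S \times V$ generated by the pairs $((s,e_i),(t,e_j))$, for edges $e$ of $\cH$ and arcs $(s,i) \to (t,j)$ of $D$. Let $\hat W \supseteq \hat P$ be total with the same classes. Since $\cH$ is good, $(\hat P, \hat W)$ induces a type on each $S \times \{v\}$. This assignment takes edges of $\cH$ to edges of $\cT$, so $\chi(\cM) \le \chi(\cT)$.

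For the reverse inequality, suppose that $\chi(\cM) = r < \infty$. Each type $\tau$ gives an ordered poset $A_\tau$ on its classes. Given an edge $((P_i,W_i))_{i \le k}$ of $\cT$, let $\hat P$ be the reachability preorder of $D(P_1, \dots, P_k)$, let $\hat W \supseteq D$ be a total preorder inducing $W_1, \dots, W_k$, and let $\hat L \supseteq \hat P$ be total with the same classes as $\hat P$. Since $\hat P \subseteq \hat W$, the total preorder $\hat W * \hat L$ contains $\hat P$ and has the same classes, and $(\hat P, \hat W * \hat L)$ induces $(P_i,W_i)$ on fiber $i$. So each edge also gives an ordered poset. Let $Q$ be an ordered poset containing induced copies of all of these and of every $A_\tau$.

Apply the Ramsey theorem successively to each $A_\tau$. We get an ordered poset $C$ with the following property: if $V$ is the set of pairs consisting of a type $\tau$ and an embedding $A_\tau \to C$, then for every $r$-coloring of $V$ there is a copy of $Q$ inside which the color depends only on $\tau$. Think of each $v \in V$ as a map $S \to C$, and call $(v_1, \dots, v_k)$ an edge if $v_i(s) \preceq v_j(t)$ in the partial order of $C$ for every arc $(s,i) \to (t,j)$ of $D$. If a cycle based at $v$ takes $\cM$ from $s$ to $t$, then $v(s) \preceq v(t)$, so $(s,t) \notin \cB$.

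These edges may have repeated entries, so pass to $V \times \NN$, lifting each edge in all ways with distinct second coordinates. This hypergraph is $\cM$-good, and has a proper $r$-coloring. Some $k$ of the sets $V \times \{z\}$ are colored identically, which gives an $r$-coloring of $V$ with no monochromatic edge. A copy of $Q$ as above now gives a proper $r$-coloring of $\cT$.
\end{proof}

Adding an unused state doesn't change the good hypergraphs, and adding an unused fiber doesn't change the independent sets of $\cT$. So $F_k(n)$ is nondecreasing in both $k$ and $n$.

\begin{lem}\label{infer} If a preorder $R$ is not closed, then there is a pair $(s,t) \notin R$ such that the types $(P,W)$ with $R \subseteq P$ and $(s,t) \notin P$ form an independent set.
\end{lem}
\begin{proof} Choose a path in $D(R)$ from some $(s,i)$ to $(t,i)$ with $(s,t) \notin R$. The same path shows that any closed tuple of preorders $P_1, \dots, P_k \supseteq R$ has $(s,t) \in P_i$.
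\end{proof}

\section{Warm up: a polynomial bound for fixed uniformity}

\begin{thm}\label{poly} If $\cM$ is a $k$-machine with $n$ states and $\chi(\cM) < \infty$, then $\chi(\cM) \le 2\,k!\,n^k + n^2$.
\end{thm}
\begin{proof} We begin with the types $(P,W)$ for which $W$ is not closed. If $D$ has an arc $(s,i) \to (t,i)$ with $(s,t) \notin W$, then the type can't be the $i$th entry of an edge, and we give it the color $i$.

Otherwise, take a shortest directed cycle of $D(W)$ containing a strict arc. It doesn't lie in a single fiber, since all arcs within a fiber respect $W$. Suppose that two nonconsecutive vertices of the cycle share a fiber. If one is strictly below the other, then the strict arc between them is a shortcut. If they are tied, then the arcs between them split the cycle into two shorter ones, and one of these keeps a strict arc. Both cases contradict minimality, so the cycle visits each fiber at most once.

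List the fibers it visits in order as $i_1, \dots, i_r$, where $r \ge 2$ and fiber $i_1$ contains a strict arc of the cycle. Let $b_l$ be the state at which it leaves fiber $i_l$, and give the type the color $(i_1,b_1, \dots, i_r,b_r)$. For every type $(P,W)$ of this color and every $l \in \ZZ/r$, there is a state $a$ such that
\[
(b_{l-1},i_{l-1}) \to (a,i_l) \text{ is an arc of } D \quad \text{and} \quad a \le_W b_l,
\]
with $a <_W b_l$ if $l = 1$. Given any $k$ types of this color, apply this for each $l$ to the type in position $i_l$. The resulting paths join up into a directed cycle with a strict arc, so the $k$ types don't form an edge. The number of colors used so far is at most
\[
k + \sum_{r=2}^k \frac{k!}{(k-r)!}\, n^r \le e^{1/n}\, k!\, n^k \le 2\,k!\,n^k.
\]

Now let $U$ be any nonempty set of types $(P,W)$ with $W$ closed. Let $R$ be the intersection of their first components, and let $W^*$ be the $*$-product of their second components, in any order. Then $(R,W^*)$ is a type and $W^*$ is closed. There are no closed types, so $R$ is not closed. By Lemma \ref{infer}, we can remove an independent set from $U$ so that either $U$ becomes empty or $R$ strictly grows. Thus $n^2$ further colors suffice.
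\end{proof}

This proves the upper bound in Theorem \ref{main}(b). Getting half of the exponent in a lower bound is easy.

\begin{ex}\label{half} Let $k = 2p$. Take states $x_1, \dots, x_p, y_0, \dots, y_m$, let $\cB = \{(x_i,y_0) \mid i \in [p]\}$, and for $i \in [p]$, $j \in [m]$ give $D$ the arcs
\[
(y_0,1) \to (x_i,1) \to (y_m,1), \qquad (y_j,2i-1) \to (y_{j-1},2i), \qquad (x_i,2i) \to (x_{i+1},2i+1),
\]
where $(x_{p+1},2p+1)$ means $(x_1,1)$. A closed type would have $y_0 <_W x_i \le_W y_m$ for each $i$, so $y_{j-1} <_W x_i \le_W y_j$ for some $j$. This gives a path from $(x_i,2i-1)$ to $(x_i,2i)$ with a strict arc, and these paths join up into a directed cycle. So there is no closed type, and $\chi(\cM) < \infty$.

For $d \in [m]^p$, define a type $(W_d,W_d)$ by placing $y_j$ at $j$ and $x_i$ at $d_i - \frac12$ on the real line. If $d_i > d_i'$, put $W_d$ in fiber $2i-1$ and $W_{d'}$ in all the others. A directed cycle with a strict arc would have to go through all the fibers in order, and passing from $(x_i,2i-1)$ to $(x_i,2i)$ would require $d_i \le j \le d_i'$ for some $j$. So this tuple is closed. Hence no two of these $m^p$ types can share a color, and
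\[
F_{2p}(p+m+1) \ge m^p.
\]
\end{ex}

\section{The general case}

There are more than $n!$ total preorders on $S$, so for a bound of $n!$ even the second component of a type is too much information to record.

\begin{thm}\label{factorial} If $\cM$ is a $k$-machine with $n$ states and $\chi(\cM) < \infty$, then $\chi(\cM) \le n!$.
\end{thm}
\begin{proof} Set $g(1) = 0$ and $g(m) = m!$ for $m \ge 2$, so that
\begin{equation}\label{slack}
m!/2 + 1 + g(m-1) \le m! \qquad \text{for all } m \ge 2.
\end{equation}
We prove by induction on $m$ that if $E$ is an equivalence relation on $S$ with $m$ classes, then the types $(P,W)$ with $P \supseteq E$ can be covered by $g(m)$ independent sets. The theorem is the case $E = \Delta_S$. If $m = 1$ there are no such types, since they would be closed. So let $m \ge 2$. By an \emph{ordering} we'll mean one of the $m!$ total preorders whose classes are those of $E$.

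Start with $R = E$. As long as $R$ has $m$ classes and is not closed, spend one color on the independent set from Lemma \ref{infer}, and replace $R$ by the preorder generated by $R$ and $(s,t)$. Say that this stops after $h$ rounds. The uncolored types then have $P \supseteq R$. Let $e(R)$ be the number of orderings containing $R$. The first round halves $e(R)$ and every later round decreases it, so
\begin{equation}\label{rounds}
h + e(R) \le m!/2 + 1 \qquad \text{if } h \ge 1.
\end{equation}
If $R$ has fewer than $m$ classes, or if no types are left, then we are done by \eqref{slack}, \eqref{rounds} and induction. So assume that $R$ is closed, has $m$ classes, and is disjoint from $\cB$.

For any ordering $\sigma \supseteq R$, the pair $(R,\sigma)$ is a type, so $\sigma$ is not closed. Choose a directed cycle of $D(\sigma)$ with a strict arc, and let $A$ be the set of pairs $(s,t)$ such that the cycle has a strict arc of the form $(s,i) \to (t,i)$. We call $A$ an \emph{obstruction}. The cycle is present in $D(W_1, \dots, W_k)$ whenever every $W_i$ contains $E \cup A$. So for each $(s,t) \in A$, the set of types
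\[
I(A,s,t) = \{(P,W) \mid E \cup A \subseteq W,\ s <_W t\}
\]
is independent.

Let $A_1, \dots, A_N$ be a minimal family of obstructions such that every ordering containing $R$ contains one of them. By minimality, each $A_l$ has a \emph{private} ordering, which contains $R$ and $A_l$ but no other member of the family. In particular, $N \le e(R)$.

We claim that, however the family is numbered, $N-1$ colors take care of all remaining types with $A_1 \not\subseteq W$. Let $\pi$ be a private ordering of $A_1$. For each $l \ge 2$ choose $(s_l,t_l) \in A_l$ with $t_l <_\pi s_l$. If $(P,W)$ is such a type, then $W * \pi$ is an ordering containing $R$, so $A_l \subseteq W * \pi \subseteq W$ for some $l$, and necessarily $l \ge 2$. If $s_l$ and $t_l$ were tied in $W$, then $W * \pi$ would put $t_l$ strictly below $s_l$. So $(P,W) \in I(A_l,s_l,t_l)$, which proves the claim.

If $h \ge 1$, use these $N-1$ colors and one set $I(A_1,s,t)$. Every type that is left has $s \sim_P t$, so induction applies to it. The total is at most $h + e(R) + g(m-1) \le m!$.

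It remains to handle $h = 0$, where $R = E$. View each $A_l$ as a graph whose vertices are the $m$ classes of $E$. Suppose first that one of these graphs, say $A_1$, is disconnected, with components of sizes $m_1, \dots, m_r$, where $2 \le r < m$. Use the $N-1$ colors from the claim, and the $m-r$ sets $I(A_1,s,t)$ with $(s,t)$ in a spanning forest of $A_1$. In every type that is left, each component lies in a single class, so $r!$ more colors suffice by induction. On the other hand, by interleaving the restrictions of $\pi$ to the components, we see that the number of orderings containing $A_1$ is at least
\[
\frac{m!}{m_1! \cdots m_r!} \ge \frac{m!}{(m-r+1)!} \ge m\,(r-1)! \ge r! + m - r.
\]
None of these is a private ordering of $A_2, \dots, A_N$, so $(N-1) + (m-r) + r! \le m!$, as required.

Finally, suppose that every $A_l$ is connected. Here we use one color per ordering. The orderings can be listed cyclically so that each is followed by one obtained from it by swapping two adjacent classes (\cite{johnson}, \cite{trotter}). Suppose that the successor of $\sigma$ swaps its $p$th and $(p+1)$st classes. Choose $A_l \subseteq \sigma$. By connectivity, some $(s,t) \in A_l$ has $s$ in the first $p$ classes of $\sigma$ and $t$ in the last $m-p$. Set $I_\sigma = I(A_l,s,t)$. If $(P,W)$ is a type with $P \supseteq E$, then $W$ has at least two classes, so it contains some orderings but not all. Hence it contains some $\sigma$ without containing the successor of $\sigma$. Then $W$ strictly separates the two swapped classes, so $(P,W) \in I_\sigma$.
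\end{proof}

\begin{thm}\label{sharp} For every $n \ge 2$, there is a deterministic $n(n-1)$-machine $\cM$ with $n$ states and $\chi(\cM) = n!$.
\end{thm}
\begin{proof} For $n = 2$, use the parity machine of Example \ref{digraphs}. For $n \ge 3$, take $S = [n]$ and $\cB = S^2 \setminus \Delta_S$, and index the fibers by pairs $(l,a) \in [n-1] \times S$. For all $a,b,c \in S$ with $a \ne b$, give $D$ the arcs
\[
(b,(l,a)) \to (b,(l+1,b)) \quad \text{for } l \le n-2, \qquad (b,(n-1,a)) \to (c,(1,c)).
\]
This machine is deterministic, and its types are the pairs $(\Delta_S,\sigma)$ with $\sigma$ a linear order. Every arc of $D$ joins different fibers, and arcs enter fiber $(l,a)$ only at $a$ and leave it only at other states. So $\Delta_S$ is closed. Moreover, a tuple of linear orders fails to be closed exactly when there are states $a_1, \dots, a_n$ such that for each $l < n$, the order in fiber $(l,a_l)$ has $a_l$ strictly below $a_{l+1}$. Every constant tuple has such a sequence, so $\chi(\cM) < \infty$.

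We show that any two linear orders $\sigma \ne \tau$ need different colors. By symmetry, assume that $\sigma$ is the usual order on $[n]$. Let $p$ be least with $p+1 <_\tau p$, so that every state above $p$ in $\tau$ is at least $p+2$. Put $\tau$ in fiber $(p,p)$ and $\sigma$ in all the others. A sequence as above would have $a_p \ge p$, and then $a_{p+1} \ge p+2$ whether or not $a_p = p$. This forces $a_n \ge n+1$, which is impossible. So the tuple is closed, and $\chi(\cT) = n!$.
\end{proof}

Theorems \ref{factorial} and \ref{sharp} give Theorem \ref{main}(a). The upper bound in (c) follows from Theorem \ref{poly} for $k \le n$ and from Theorem \ref{factorial} for $k > n$. For the lower bound in (c), use Example \ref{half} with $p = \lfloor \min(k,n)/2 \rfloor$ and $m = n-p-1 \ge \sqrt n$ if $n \ge 8$, and use $F_k(n) \ge 2$ otherwise.

\section{Constructing machines with the optimal exponent}

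All that is left is the lower bound in Theorem \ref{main}(b) for $k \ge 3$.

\begin{thm}\label{lower} For all $k \ge 3$ and $m \ge 1$, there is a $k$-machine $\cM$ with at most $50k^2m$ states such that $m^k \le \chi(\cM) < \infty$.
\end{thm}

As in Example \ref{half}, we use long chains of states which must pass a fixed state $x$ somewhere, and our types record where they do so. This time we can only afford one fiber per parameter, so the chains have to share fibers. We control their interaction by spacing them at three different scales. The idea of viewing fibers as increasing functions, and of controlling such a function on an interval by a chain of states, appears in Brady's NP-completeness argument for cycling $3$-machines \cite{brady}.

\begin{proof} Set $K = k+4$, $N = (m+1)K$ and $L = kN$. Each state will have a \emph{site} in $\{0, \dots, 9\}$. The entries of the following table are sites, and each row is increasing.
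\[
\begin{array}{l|ccccccccccc}
\text{level} & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11\\ \hline
\text{fiber } 1 & & & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 9\\
\text{fiber } 2 & 1 & 2 & & 3 & 4 & 5 & 7 & 8 & & & 9\\
\text{fiber } i,\ 3 \le i < k & & & & 5 & & & & & & & \\
\text{fiber } k & 0 & 1 & 4 & 5 & & & 6 & 7 & 8 & 9 &
\end{array}
\]
A \emph{step} $z \xrightarrow[\ell]{p,q} z'$, with label $(p,q)$ and level $\ell$, goes from the entry $z$ of fiber $p$ to the entry $z'$ of fiber $q$ in column $\ell$. Consider the following closed walks on the sites:
\begin{align*}
w_0 &: 5 \xrightarrow[8]{1,k} 7 \xrightarrow[7]{2,1} 4 \xrightarrow[5]{2,1} 2 \xrightarrow[2]{2,k} 1 \xrightarrow[1]{2,k} 0 \xrightarrow[3]{1,k} 4 \xrightarrow[7]{1,k} 6 \xrightarrow[9]{1,k} 8 \xrightarrow[8]{2,1} 5,\\
w_1 &: 5 \xrightarrow[8]{1,2} 8 \xrightarrow[9]{k,1} 6 \xrightarrow[7]{k,1} 4 \xrightarrow[3]{k,1} 0 \xrightarrow[1]{k,2} 1 \xrightarrow[4]{1,2} 3 \xrightarrow[6]{1,2} 5 \xrightarrow[8]{1,k} 7 \xrightarrow[10]{1,k} 9 \xrightarrow[11]{1,2} 9 \xrightarrow[10]{k,1} 7 \xrightarrow[8]{k,1} 5,\\
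w_2 &: 5 \xrightarrow[6]{2,1} 3 \xrightarrow[4]{2,3} 5,\\
w_i &: 5 \xrightarrow[4]{i,i+1} 5 \qquad (3 \le i < k),\\
w_k &: 5 \xrightarrow[4]{k,1} 1 \xrightarrow[2]{k,2} 2 \xrightarrow[5]{1,2} 4 \xrightarrow[7]{1,2} 7 \xrightarrow[8]{k,1} 5,\\
w_* &: 5 \xrightarrow[8]{1,k} 7 \xrightarrow[10]{1,k} 9 \xrightarrow[11]{2,1} 9 \xrightarrow[10]{k,1} 7 \xrightarrow[8]{k,1} 5.
\end{align*}
For each $0 \le i \le k$, go around $w_i$ exactly $N$ times, creating a new state at the start and after every step, at the site which has been reached. Let $y_{i,j}$ be the state created after $j$ full laps, for $0 \le j \le N$. In the same way, go around $w_*$ once, but identify the last state with the first, and call it $x$. Whenever a step labeled $(p,q)$ leads from a state $s$ to a state $t$, give $D$ the arc $(s,p) \to (t,q)$. Finally, add the arcs
\begin{equation}\label{anchor}
(y_{i,N},1) \to (x,1) \to (y_{i,0},1) \qquad (0 \le i \le k),
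\end{equation}
and let $\cB = \{(x,y_{i,N}) \mid 0 \le i \le k\}$. The number of states is $(k+25)N + k + 6 \le 50k^2m$.

\medskip
\emph{There is no closed type.} Suppose that $(P,W)$ is one. Represent the states by real numbers ordered according to $W$, and do the same for a total preorder on $S \times [k]$ which contains $D$ and induces $W$ on each fiber. By interpolation, we get increasing bijections $u_1, \dots, u_k$ of $\RR$ with $u_p(s) \le u_q(t)$ for every arc $(s,p) \to (t,q)$ of $D$. Let a step labeled $(p,q)$ act on $\RR$ by $u_q^{-1} \circ u_p$, and let a walk act by applying its steps in order. Then
\[
w_*(x) \le x, \qquad w_i(y_{i,j}) \le y_{i,j+1}.
\]
By \eqref{anchor} and the choice of $\cB$, we have $y_{i,N} < x \le y_{i,0}$. So $y_{i,j+1} < x \le y_{i,j}$ for some $j$, and therefore $w_i(x) < x$ for every $0 \le i \le k$. It follows that applying $w_2, w_3, \dots, w_k, w_0, w_1, w_*$ in this order moves $x$ strictly down.

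However, this composition is the identity. The last four steps of $w_k$ cancel the first four of $w_0$, the last five of $w_0$ cancel the first five of $w_1$, and the last five of $w_1$ cancel $w_*$. The labels which remain are
\[
(2,1), \quad (2,3), \dots, (k-1,k), (k,1), (1,2), \quad (1,2).
\]
The middle $k$ of these compose to the identity, and the outer two cancel. This contradiction shows that $\chi(\cM) < \infty$.

\medskip
\emph{A family of $m^k$ types.} For $d \in \{K, 2K, \dots, mK\}^k$, give each state an integer \emph{offset} as follows. The states of $w_*$ have offset $0$. Along $w_i$, the offset starts at the value in the next table, and changes by the listed \emph{increment} at each step of a listed level. All other steps have increment $0$.
\[
\begin{array}{l|l|l}
\text{walk} & \text{offset of } y_{i,0} & \text{increments}\\ \hline
w_0 & L^2(N-d_1) + 2 & -L^2 \text{ at level } 3\\
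w_1 & L^2 d_1 + 1 & 2 \text{ at level } 3,\quad -4 \text{ at level } 4,\quad 2-L^2 \text{ at level } 11\\
w_i,\ 2 \le i < k & d_i & -1 \text{ at level } 4\\
w_k & L d_k + 3 & -2 \text{ at level } 4,\quad 2-L \text{ at level } 5
\end{array}
\]
Let $W_d$ compare states first by site and then by offset. The states $x, y_{i,0}, y_{i,N}$ all have site $5$, and their offsets are zero, positive and negative, respectively. So $(W_d,W_d)$ is a type, and the arcs \eqref{anchor} respect $W_d$. To finish, we'll show that for any $d \ne d'$ we can put $W_d$ or $W_{d'}$ in each fiber so that the resulting tuple is closed. Then no two of these types can share a color.

\medskip
\emph{Two ways to rule out strict arcs.} Fix such a tuple. Since the rows of the first table are increasing, for each fiber $p$ there is a strictly increasing function $h_p : \{0, \dots, 9\} \to \RR$ which takes each entry of that row to its level. Give $(s,p)$ the height $h_p(z)$, where $z$ is the site of $s$. Arcs coming from steps preserve height, and arcs within a fiber don't decrease it. So every directed cycle has constant height, and its arcs within fibers don't decrease the offset. A directed cycle with a strict arc must therefore use steps, all of one level. Call a level \emph{safe} if it has no such cycle.

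Define the \emph{gain} of an arc to be the offset of its head minus the offset of its tail, each computed from the vector assigned to its own fiber. For an arc coming from a step of $w_i$ labeled $(p,q)$, the gain is
\[
(\text{offset of } y_{i,0} \text{ in fiber } q) - (\text{offset of } y_{i,0} \text{ in fiber } p) + (\text{increment of the step}).
\]
This doesn't depend on the lap, so we call it the gain of the step. Steps of $w_*$ have gain $0$. A \emph{circuit} is a sequence of steps of one level with labels $(p_1,p_2), (p_2,p_3), \dots, (p_r,p_1)$, where the $p_j$ are distinct. The gains around a directed cycle sum to zero, its arcs within fibers have nonnegative gain, its strict arcs have positive gain, and its steps can be partitioned into circuits. So:
\begin{itemize}
\item[(i)] A level is safe if each of its circuits has nonnegative total gain.
\end{itemize}
Level $4$ has just one circuit. It consists of one step from each of $w_1, \dots, w_k$, and its increments sum to $-K$. The only other levels with nonzero increments are $3, 5, 11$, and for these we have a second test:
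\begin{itemize}
\item[(ii)] Level $3$ is safe if the vectors in fibers $1$ and $k$ have the same first entry. Levels $5$ and $11$ are safe if the vectors in fibers $1$ and $2$ are equal.
\end{itemize}
To see this, note that each of these levels has exactly two steps, with opposite labels. For levels $3, 5, 11$ respectively, call the step of $w_0, w_k, w_1$ forward, call the step of $w_1, w_0, w_*$ backward, and set $\lambda = L^2, L, L^2$. Suppose that a forward arc goes from offset $\alpha$ to offset $\alpha'$, and a backward arc goes from offset $\beta'$ to offset $\beta$. Modulo $\lambda$, the pair $(\alpha,\beta)$ is $(2,3)$, $(1,2)$, $(-1,0)$, respectively. Under the hypothesis of (ii) both gains are equal to the increments, so in all three cases
\[
\alpha - \beta \equiv -1 \pmod{\lambda}, \qquad \alpha' - \beta' = \alpha - \beta + 2 - \lambda.
\]
Thus $\alpha \ge \beta$ implies $\alpha' > \beta'$. Along a directed cycle, the values of $\beta'$ at successive backward arcs would be strictly increasing, which is impossible. This proves (ii).

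\medskip
\emph{Separating $d$ from $d'$.} After swapping $d$ and $d'$ if necessary, we are in one of three cases.

Suppose first that $d_1 > d_1'$. Put $W_d$ in fiber $2$ and $W_{d'}$ in all the others. Level $3$ is safe by (ii), so consider the other levels. No step of $w_1$ leaves fiber $2$ and no step of $w_0$ enters it, so every step of $w_0$ or $w_1$ which involves fiber $2$ has gain at least $KL^2 - L^2 \ge L^2$. Every step outside level $3$ has gain at least $-LN$. In levels $1, 4, 6, 8, 11$ the only step entering fiber $2$ belongs to $w_1$, in levels $2, 5, 7$ the only step leaving fiber $2$ belongs to $w_0$, and no other level involves fiber $2$. So every circuit through fiber $2$ has total gain at least $L^2 - kLN = 0$. A circuit which avoids fiber $2$ is not in level $4$, $5$ or $11$, so all its steps have gain $0$. By (i), all levels are safe.

Suppose next that $d_1 = d_1'$ and $d_k > d_k'$. Put $W_{d'}$ in fiber $k$ and $W_d$ in all the others. Levels $3, 5, 11$ are safe by (ii). The circuit of level $4$ has total gain
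\[
L(d_k - d_k') + (d_{k-1}' - d_{k-1}) - K \ge KL - N - K \ge 0.
\]
In the remaining levels, the only steps with nonzero gain are the steps of $w_k$ which involve fiber $k$. These all leave fiber $k$, so their gains are positive, and (i) applies.

Finally, suppose that $d_1 = d_1'$, $d_k = d_k'$, and $d_i > d_i'$ for some $2 \le i < k$. Put $W_{d'}$ in fibers $1, \dots, i$ and $W_d$ in the others. Again levels $3, 5, 11$ are safe by (ii). The circuit of level $4$ has total gain $d_i - d_i' - K \ge 0$, and every step of the remaining levels has gain $0$.

In each case the tuple is closed, so $\chi(\cM) = \chi(\cT) \ge m^k$ by Proposition \ref{types}.
\end{proof}

\end{document}
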